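# Minimax-optimal generator estimation for matrix exponential time-series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how precisely the $N$ frequencies of a matrix exponential time-series $Ae^{i\ell\Omega}B$ can be estimated from $L$ samples with Gaussian noise of entrywise variance $\sigma^2$. The frequencies need not be separated, and $A$ and $B$ are arbitrary invertible matrices. Let $s$ be the product of their smallest singular values. The minimax error in matching distance is of order $\sigma\sqrt N/(sL^{3/2})$ once $s^2L/\sigma^2$ exceeds a constant multiple of $N+\ln L$, and it is of order one below a smaller multiple. No logarithmic factor is lost, and a polynomial-time algorithm attains the rate without knowing $s$. We also find the minimax rate for the propagator. The best previous spectral guarantee, due to Fuksa, Eisert and Roth, is $\tilde{\mathcal O}(\sigma^2N^3L^{-1}+\sigma N^{3/2}L^{-3/2})$ for the genESPRIT algorithm on unitary data. We sharpen it to $\tilde{\mathcal O}(\sigma^2NL^{-1}+\sigma\sqrt NL^{-3/2})$, prove that genESPRIT cannot avoid the $L^{-1}$ term, and give an equally fast variant that does.

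**Index Terms.** Spectral estimation, matrix time-series, minimax rates, ESPRIT, matrix perturbation theory.

## I. Introduction

The frequency of a single tone can be recovered from $L$ noisy samples with an error of order $L^{-3/2}$ [2]. Subspace methods keep this rate, up to logarithms, for several well-separated tones [3], [4]. When tones in a scalar signal come closer than $1/L$, the error necessarily grows as a power of the inverse spacing; see [5] and the references there.

Fuksa, Eisert and Roth [1] showed that matrix-valued data escape this loss. They consider samples

$$y[\ell]=Ae^{i\ell\Omega}B+\eta[\ell]\in\mathbb C^{N\times N},\qquad \ell=0,\dots,L-1, \tag{1}$$

with unknown invertible $A,B$, unknown real $\Omega=\operatorname{diag}(\omega)$ and noise $\eta$. *Generator estimation* asks for the frequencies $\omega_j$, with multiplicities, and for the propagator $W=e^{iG}$ of the generator $G=A\Omega A^{-1}$.

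The main theorem of [1] treats the genESPRIT algorithm of [6] for unitary $A,B$ and bounded noise. It bounds the Frobenius error of the propagator by $\tilde{\mathcal O}(\sigma NL^{-1/2})$, and the matching distance error of the frequencies by

$$\tilde{\mathcal O}\big(\sigma^2N^3L^{-1}+\sigma N^{3/2}L^{-3/2}\big). \tag{2}$$

The accompanying Cramér–Rao bound, derived with $A$ and $B$ known, is of order $\sigma L^{-3/2}$. The true rate in $L$ and $N$ is left open in [1], as is any guarantee for non-unitary data. Matrix-valued signals are also used to find quantum eigenvalues and their multiplicities in [7], [8], where the evolution times are random and the eigenvalues must form separated clusters. We know of no separation-free bound for (1) better than (2).

In this work we settle both questions. Put $s=s_{\min}(A)s_{\min}(B)$. For Gaussian noise and failure probability $\delta$, the minimax error in matching distance is, up to universal constants,

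$$\begin{cases}\dfrac{\sigma\sqrt{N+\ln(1/\delta)}}{sL^{3/2}}&\text{if } s^2L\ge C\sigma^2\big(N+\ln(L/\delta)\big),\\[2mm] 1&\text{if } s^2L\le c\,\sigma^2\big(N+\ln(L/\delta)\big).\end{cases} \tag{3}$$

The lower bound already holds for multiples of unitary matrices. The upper bound holds for all invertible $A,B$, with no further dependence on their condition numbers. It requires a new estimator, since we also prove that the error of genESPRIT can be of order $1/L$.

Section II fixes notation and Section III proves the lower bounds. Section IV describes the algorithms, whose guarantees are given in Section V. The proofs specific to unitary data are in the Appendix.

## II. Notation

We write $[k]=\{0,\dots,k-1\}$. The norm $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $s_{\min}$ is the smallest singular value. The distance on the circle $\mathbb R/2\pi\mathbb Z$ is $|\cdot|_{\mathbb T}$, and

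$$\operatorname{md}(\hat\Omega,\Omega)=\min_{\pi\in\mathcal S_N}\max_j|\hat\omega_{\pi(j)}-\omega_j|_{\mathbb T}.$$

The letters $c,C$ denote positive universal constants that may change between occurrences, and $\tilde{\mathcal O}$ hides logarithms. Throughout, $L\ge6$, $0<\delta\le1/16$, $K=\lfloor L/2\rfloor$, $D=e^{i\Omega}$ and $x[\ell]=AD^\ell B$. The block Hankel matrix $\mathcal H_K(y)$ has blocks $y[p+q]$ for $p\in[L-K+1]$ and $q\in[K]$.

The matrices $\eta[\ell]$ are independent in both of our random noise models. The noise is *sub-Gaussian* if

$$\mathbb E\exp\big(\operatorname{Re}\operatorname{Tr}X^\dagger\eta[\ell]\big)\le\exp\big(\sigma^2\|X\|_F^2/4\big)\quad\text{for all }X. \tag{4}$$

This includes *Gaussian noise*, whose entries are independent circular Gaussians of variance $\sigma^2$, and the shot noise simulated in [1].

The noise is *bounded* if it satisfies the hypotheses of [1]: it has mean zero, $\|\eta[\ell]\|\le\lambda$, and both $\mathbb E\,\eta[\ell]^\dagger\eta[\ell]$ and $\mathbb E\,\eta[\ell]\eta[\ell]^\dagger$ have norm at most $N\sigma^2$. In that case [1, Lemma 1] gives, with probability at least $1-\delta/2$,

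$$\|\mathcal H_K(\eta)\|\le f_{\rm b}:=C\Big(\sigma\sqrt{NL\ln(NL/\delta)}+\lambda\ln(NL/\delta)\Big). \tag{5}$$

As in [1], the term containing $\lambda$ is dropped when we quote rates for large $L$.

## III. Lower bounds on generator estimation

The following bounds apply to all estimators, biased or not.

**Theorem 1 (Minimax lower bounds).** *Let the noise be Gaussian, and fix $s>0$ and any estimator. Each statement below holds with probability greater than $\delta$ for some signal of the stated kind.*

*(a) For $A$ and $B/s$ unitary,*
$$\operatorname{md}(\hat\Omega,\Omega)\ge c\min\Big\{1,\frac{\sigma\sqrt{N+\ln(1/\delta)}}{sL^{3/2}}\Big\}.$$

*(b) If $s^2L\le c\sigma^2(N+\ln(L/\delta))$, then for $A$ and $B/s$ unitary, $\operatorname{md}(\hat\Omega,\Omega)\ge\pi/4$.*

*(c) If $N\ge2$ and $\gamma\ge1$, then for $s_{\min}(A)s_{\min}(B)=s$ and $\|W\|=\gamma$,*
$$\|\hat W-W\|_F\ge c\gamma\min\Big\{\sqrt N,\frac{\sigma(N+\sqrt{\ln(1/\delta)})}{s\sqrt L}\Big\}.$$

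*Proof.* We use two standard facts [9, Ch. 2]. The two error probabilities of any test between two laws sum to at least $1-\mathrm{TV}\ge1-\frac12\sqrt{\chi^2}$. They also sum to at least $\frac12e^{-\mathrm{KL}}$, which exceeds $2\delta$ when $\mathrm{KL}\le\frac14\ln(1/\delta)$.

(a) We hide one frequency in a random direction, as in spiked matrix models [10]. For a unit vector $v$ and $\omega\in(0,\pi]$, compare $x_0[\ell]=s\mathbf 1$ with

$$x_v[\ell]=s\big(\mathbf 1+(e^{i\omega\ell}-1)vv^\dagger\big).$$

Their spectra are at distance $\omega$, and their Kullback–Leibler divergence is

$$\Lambda=\frac{s^2}{\sigma^2}\sum_\ell|e^{i\omega\ell}-1|^2\le\frac{s^2}{\sigma^2}\min\{\omega^2L^3/3,\;4L\}.$$

Let $v,v'$ be independent and uniform on the sphere, so that $\mathbb E|v^\dagger v'|^{2k}\le k!/N^k$. If $\Lambda\le N/4$, the mixture over $v$ satisfies

$$1+\chi^2=\mathbb E\,e^{2\Lambda|v^\dagger v'|^2}\le(1-2\Lambda/N)^{-1}\le2,$$

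and the error probabilities sum to at least $1/2$. If $\Lambda\le\frac14\ln(1/\delta)$, the second fact applies with $v$ fixed. Hence, whenever $\Lambda\le\frac18(N+\ln(1/\delta))$, the estimator errs by at least $\omega/2$ with probability greater than $\delta$ on one of these signals. Choosing $\omega$ accordingly proves (a).

(b) If $32s^2L\le\sigma^2(N+\ln(1/\delta))$, take $\omega=\pi$ above. Otherwise the hypothesis, with $c\le1/64$, gives $1/32<s^2L/\sigma^2\le2c\ln L$. In particular $L$ is large when $c$ is small.

Let $v$ be the first basis vector. Form two mixtures by drawing $\omega$ uniformly from the multiples of $2\pi/L$ within $\pi/4$ of $0$, or within $\pi/4$ of $\pi$. Each mixture contains at least $L/5$ orthogonal tones. Relative to the law in which the first diagonal entry is pure noise, each therefore has

$$\chi^2\le5e^{2s^2L/\sigma^2}/L\le5L^{4c-1}\le1/4.$$

The mixtures are thus within total variation $1/2$ of each other, while their spectra are at least $\pi/2$ apart.

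(c) Use blocks of size $n=\lfloor N/2\rfloor$, and append a fixed scalar block if $N$ is odd. For unitary $Q$ put

$$O=\tfrac1{\sqrt2}\begin{pmatrix}\mathbf 1&\mathbf 1\\ \mathbf 1&-\mathbf 1\end{pmatrix},\quad D=\operatorname{diag}(\mathbf 1,-\mathbf 1),\quad A=\operatorname{diag}(\gamma\mathbf 1,Q)\,O,\quad B=sO.$$

Then $W=\begin{pmatrix}0&\gamma Q^\dagger\\ Q/\gamma&0\end{pmatrix}$. Two choices $Q,Q'$ have $\mathrm{KL}=s^2L\|Q-Q'\|_F^2/\sigma^2$ and $\|W-W'\|_F\ge\gamma\|Q-Q'\|_F$. Taking $Q=\mathbf 1$ and $Q'=e^{it}\mathbf 1$ gives the term containing $\delta$, which is enough when $n$ is bounded.

For large $n$ there are $e^{cn^2}$ Hermitian contractions $X_k$ with pairwise Frobenius distances at least $c\sqrt n$. Indeed, independent symmetric sign matrices divided by $C\sqrt n$ have these distances by Hoeffding's inequality, and most of them are contractions. For $t\le1/2$, the unitaries $e^{itX_k}$ have pairwise distances in $[ct\sqrt n,\,2t\sqrt n]$. Fano's inequality with $t=c\min\{1,\sigma\sqrt n/(s\sqrt L)\}$ gives the term containing $N$. ∎

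## IV. Algorithms

Our main algorithm counts the frequencies in arcs of the circle and then finds a spectrum consistent with the counts. It works with the square Hankel matrix

$$H=(y[p+q])_{p,q\in[K]}=\mathsf A\mathsf B+E.$$

Here $\mathsf A$ is the block column $(AD^p)_p$, $\mathsf B$ is the block row $(D^qB)_q$, and $E$ is the noise part.

Vectors $b\in\mathbb C^{KN}$ are split into blocks $b[q]\in\mathbb C^N$, and $S$ is the cyclic shift $(Sb)[q]=b[q-1]$. Let $\mathcal F$ be the subspace on which $b[K-1]=0$. Then $\mathsf BSb=D\mathsf Bb$ for $b\in\mathcal F$.

### A. Counting the frequencies in an arc

The count depends on a noise level $f>0$ and a $K\times K$ matrix $T\succeq f^2\mathbf 1$. Write $\|b\|_T^2=b^\dagger(T\otimes\mathbf 1)b$. Put $R=1+\|H\|/f$, and let $m$ be the least power of two with $m\ge\pi KR^2$.

Consider the arc with centre $\theta$ and half-width $h\in(0,\pi)$, and set $z=e^{i\theta}$. A *chain* $b_0,\dots,b_m\in\mathcal F$ has residuals

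$$r_k=\cos\tfrac h2\,(S-z)b_k-\sin\tfrac h2\,(S+z)b_{k+1} \tag{6}$$

and cost

$$\frac1f\Big[\|b_0\|_T^2+\|b_m\|_T^2+\frac K{\sin h}\sum_{k\in[m]}\big(\|Hr_k\|^2+\|r_k\|_T^2\big)\Big]. \tag{7}$$

The starting points $b_0$ of chains of cost at most one form an ellipsoid in $\mathcal F$. Let $P$ be a matrix mapping the Euclidean unit ball onto it. Define $P'$ in the same way with $H^T$ in place of $H$. The *count* of the arc is

$$n(\theta,h)=\text{the number of singular values of }P'^THP\text{ greater than }2.$$

For $h\ge\pi$ we set $n(\theta,h)=N$. We also write $n(I)$ for the count of an arc $I$.

Chains like (6) underlie inverse-free spectral dichotomy [11]. Pairing two quadratic control costs is the idea of LQG balancing [12], and multiplicities are read from singular values in [7]. Our use of both $H$ and $H^T$ is modelled on the two-sided commutator inequality of [13].

### B. From counts to frequencies

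The procedure $\mathrm{Locate}(f,T)$ runs through the levels $\Delta=2\pi,\pi,\pi/2,\dots$, halving half-open cells of length $\Delta$ at each step. For an arc $I$, let $I^{+t}$ be $I$ extended by $t$ at both ends.

- The single cell of the first level is *active*. A later cell $I$ is active if its parent is active and $n(I^{+\Delta})\ge1$.
- A *run* is an arc of consecutive cells whose first and last cells are active.
- A *solution* places $N$ points at centres of active cells, with repetitions allowed, so that for every run $I$ the arc $I^{+2\Delta}$ contains at least $n(I^{+\Delta})$ points.

The procedure computes one solution per level. It stops as soon as $\Delta<1/(KR)$, or more than $5N$ cells are active, or there is no solution, or the new solution is farther than $9\Delta$ from the previous one in matching distance. It then returns the previous solution. The last stopping rule follows Lepski's method [14].

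### C. The full estimator

For a positive function $\mu$ on the circle, let $T_\mu$ be the Toeplitz matrix defined by

$$\|b\|_{T_\mu}^2=\int_{-\pi}^{\pi}\mu(\theta)^2\,\Big\|\sum_qb[q]e^{iq\theta}\Big\|^2\,\frac{d\theta}{2\pi}. \tag{8}$$

With a large universal constant $C_0$, put

$$f_1=C_0\sigma\sqrt{L(N+\ln(L/\delta))},\qquad f_2=C_0\sigma\sqrt{L(N+\ln(1/\delta))}.$$

**Algorithm 1.** *Input:* $y$, $\sigma$, $\delta$.

1. Run $\mathrm{Locate}(f_1,f_1^2\mathbf 1)$. Let $\hat d(\theta)$ be the distance from $\theta$ to the nearest returned point.
2. Put $\mu^2=f_2^2(1+L^2\hat d^{\,2})$ and $\hat\Omega=\mathrm{Locate}(f_2,T_\mu)$.
3. Put $K'=\lfloor L/3\rfloor$. Let $V$ hold the $N$ leading right singular vectors of $(y[K'+1+p+q])_{p,q\in[K']}$.
4. Put $Y_k=\sum_{q\in[K']}y[q+k]V[q]$ for $k=0,1$, and $\hat W=Y_1Y_0^{-1}$.

*Output:* $\hat\Omega$, $\hat W$, and $\hat G=-i\ln\hat W$ for any branch of the logarithm.

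Step 2 serves only to remove a factor $\ln L$. Steps 3 and 4 form an instrumental-variable estimate from two disjoint parts of the data.

### D. Faster algorithms for unitary data

GenESPRIT [1], [6] takes the blocks $a[p,q]$ of the rank-$N$ truncation $U\Sigma V^\dagger$ of $\mathcal H_K(y)$. It averages $a[p+1,q]\,a[p,q]^+$ to a matrix $\mathcal A$ and returns the arguments of its eigenvalues. We propose the following variant. Tapers also play a central role in filter diagonalisation; see [15].

**Algorithm 2.** *Input:* $y$.

1. Put $g_p=\sin(\pi p/K)$ and $J=\operatorname{diag}(g_0,\dots,g_{K-1})\otimes\mathbf 1$.
2. Let $U$ hold the $N$ leading left singular vectors of $JHJ$.
3. Return the eigenphases of the unitary polar factor of $U^\dagger S^\dagger U$.

### E. Computational complexity

The sum in (7) repeats one quadratic form in the pair $(b_k,b_{k+1})$. Minimising over midpoints doubles the length of a chain, so a count needs $\mathcal O(\ln m)$ generalised Schur complements of size $\mathcal O(NL)$.

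There are $\mathcal O(\ln(LR))$ levels, with $\mathcal O(N^2)$ counts each. The conditions on a solution are integer difference constraints on the cumulative numbers of points, so the Bellman–Ford algorithm solves them. The entries of $T_\mu$ are elementary integrals.

Counting a matrix decomposition as cubic, each call of Locate takes $\mathcal O(N^5L^3\ln^2(LR))$ arithmetic operations, and these calls dominate Algorithm 1. The cost of Algorithm 2 is dominated by one truncated singular value decomposition, no larger than the one in genESPRIT.

## V. Performance guarantees

**Theorem 2 (Optimal generator estimation).** *Let $A,B$ be invertible, let $\Omega$ be any real diagonal matrix, and let the noise be sub-Gaussian. Suppose that*

$$s^2L\ge C\sigma^2\big(N+\ln(L/\delta)\big). \tag{9}$$

*Then, with probability at least $1-\delta$, the output of Algorithm 1 satisfies*

$$\operatorname{md}(\hat\Omega,\Omega)\le C\,\frac{\sigma\sqrt{N+\ln(1/\delta)}}{sL^{3/2}}, \tag{10}$$

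$$\|e^{i\hat G}-e^{iG}\|_F\le C\|W\|\,\frac{\sigma\big(N+\sqrt{\ln(1/\delta)}\big)}{s\sqrt L}. \tag{11}$$

Together with Theorem 1, this proves (3). It also shows that (11) is optimal for $N\ge2$ and every value of $\|W\|$. The next result makes no statistical assumption.

**Theorem 3 (Arbitrary noise).** *Suppose that $\|\mathcal H_K(\eta)\|\le f$ with $0<f\le csL$. Then $\mathrm{Locate}(f,f^2\mathbf 1)$ returns $\hat\Omega$ with*
$$\operatorname{md}(\hat\Omega,\Omega)\le\frac{Cf}{sL^2}.$$
*If $A,B$ are unitary, Algorithm 2 obeys the same bound.*

Under the noise hypotheses of [1] we may take $f=f_{\rm b}$. Theorem 3 then replaces (2) by $\tilde{\mathcal O}(\sigma\sqrt NL^{-3/2})$ for unitary data. Finally, we identify the rate of genESPRIT itself.

**Theorem 4 (Rate of genESPRIT).** *Let $A,B$ be unitary, and run genESPRIT with $K=\lfloor L/2\rfloor$.*

*(a) Let the noise be bounded and put $\epsilon=f_{\rm b}/L$. If $(N+\sqrt L)\epsilon^2\le c$, then with probability at least $1-\delta$,*

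$$\operatorname{md}(\hat\Omega,\Omega)\le C\ln(2N)\Big(\epsilon^2+\frac\epsilon L\Big)\in\tilde{\mathcal O}\Big(\frac{\sigma^2N}L+\frac{\sigma\sqrt N}{L^{3/2}}\Big). \tag{12}$$

*(b) Fix $N\ge2$, $A=B=\mathbf 1$ and $\Omega=\operatorname{diag}(0,\pi,\dots,\pi)$. Let the noise be supported on the upper left $2\times2$ corner. Let its real and imaginary parts there be i.i.d., either Gaussian with variance $\tau^2/2$ or uniform on $\{\pm\tau/\sqrt2\}$. Then, uniformly in $N$ and $\tau$,*

$$\lim_{t\downarrow0}\ \liminf_{L\to\infty}\ \mathbb P\big(\operatorname{md}(\hat\Omega,\Omega)\ge t\tau^2/L\big)=1.$$

Up to constants, the smallness condition in (a) is that of [1, Theorem 2]. The sign noise in (b) with $\tau^2=N\sigma^2/2$ is bounded in the sense of Section II, so the first term of (12) is sharp up to logarithms. For $N=2$, part (b) also covers Gaussian noise.

The rest of this section proves Theorem 2 and the first claim of Theorem 3.

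### A. Bounding the noise

Assume (4). Let $Z=\sum_\ell\eta[\ell]X_\ell$ with fixed $N\times N$ matrices satisfying $\sum_\ell X_\ell^\dagger X_\ell\preceq\mathbf 1$. For $\|Y\|_F=1$, Chernoff's bound gives $\mathbb P(\operatorname{Re}\operatorname{Tr}Y^\dagger Z>r)\le e^{-r^2/\sigma^2}$.

The unit sphere of $\mathbb C^N$ has a $\frac14$-net of size $9^{2N}$, and the Frobenius sphere has a $\frac12$-net of size $5^{2N^2}$. Hence each of the bounds

$$\|Z\|\le2\sigma\sqrt{9N+t},\qquad\|Z\|_F\le2\sigma\sqrt{4N^2+t} \tag{13}$$

fails with probability at most $e^{-t}$.

Put $\hat\eta(\theta)=\sum_\ell\eta[\ell]e^{-i\ell\theta}$ and $d(\theta)=\min_j|\theta-\omega_j|_{\mathbb T}$.

**Lemma 1 (Noise envelope).** *With probability at least $1-\delta/2$, for all $\theta$,*

$$\|\hat\eta(\theta)\|^2\le C\sigma^2L\big(N+\ln(1/\delta)+\ln(1+Ld(\theta))\big). \tag{14}$$

*Proof.* For $j\in[N]$, $k\in\mathbb Z$ and integers $a\ge0$, put $\theta_{jk}=\omega_j+k/L$ and

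$$Z_{jka}=L^{-1/2}\sum_\ell(\ell/L)^ae^{-i\ell\theta_{jk}}\eta[\ell].$$

Apply the first bound in (13) with $t=a+\ln(16N(1+|k|)^2/\delta)$. The failure probabilities sum to less than $\delta/2$. Every $\theta$ is within $1/L$ of some $\theta_{jk}$ with $|k|\le Ld(\theta)$. Taylor expansion about that point gives $\|\hat\eta(\theta)\|\le\sqrt L\sum_a\|Z_{jka}\|/a!$, which implies (14). ∎

The block $(Eb)[p]$ is a Fourier coefficient of $\hat\eta(\theta)\sum_qb[q]e^{iq\theta}$. By Bessel's inequality, any majorant $\mu\ge\|\hat\eta\|$ therefore satisfies

$$\|Eb\|\le\|b\|_{T_\mu},\qquad\|E^Tb\|\le\|b\|_{T_\mu}. \tag{15}$$

For the same reason, every block Hankel matrix of noise samples has norm at most $\sup_\theta\|\hat\eta(\theta)\|$. On the event (14), this supremum is at most $f_1$.

### B. Accuracy of the counts

The analysis uses a smooth window. Let $\psi(t)=t^2(1-t)^2$ on $[0,1]$ and $\psi=0$ elsewhere. Take $w_q$ proportional to $\psi((q+1)/K)$, with $\sum_qw_q=1$. Then $w$ is supported on $[K-1]$. Since $\psi'$ is Lipschitz, the differences $(\nabla w)_q=w_q-w_{q-1}$ satisfy

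$$\|\nabla^aw\|\le CK^{-a-1/2},\qquad a=0,1,2. \tag{16}$$

Call a pair $(f,T)$ with $T\succeq f^2\mathbf 1$ *$\Gamma$-admissible*, where $\Gamma\ge1$, if two conditions hold. First, $\|Eb\|$ and $\|E^Tb\|$ are at most $\|b\|_T$ for all $b$. Second, for every $j$,

$$\big\|(w_qe^{-iq\omega_j})_q\big\|_T\le\Gamma fK^{-1/2},\qquad\big\|((\nabla w)_qe^{-iq\omega_j})_q\big\|_T\le\Gamma fK^{-3/2}, \tag{17}$$

where $\|a\|_T^2=a^\dagger Ta$ for $a\in\mathbb C^K$. By (16), the pair $(f,f^2\mathbf 1)$ is admissible with a universal $\Gamma$ whenever $f\ge\|E\|$.

**Lemma 2 (Robust counting).** *Let $(f,T)$ be $\Gamma$-admissible, and suppose that $\epsilon:=f/(sK)\le1/(16\Gamma^2)$. Put $\rho=8\pi\Gamma^2\epsilon/K$. Then $\rho\ge1/(KR)$. Moreover, for every arc, with $t_j=|\omega_j-\theta|_{\mathbb T}$,*

$$\#\{j:t_j\le h-\rho\}\ \le\ n(\theta,h)\ \le\ \#\{j:t_j<h+\rho\}. \tag{18}$$

*Proof.* Rescale $A$ and $B$ so that both have smallest singular value $\sqrt s$. Then $s_{\min}(\mathsf A)\ge\sqrt{sK}$, and for every $b$,

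$$\sqrt{sK}\,\|\mathsf Bb\|\le\|Hb\|+\|b\|_T\le R\,\|b\|_T. \tag{19}$$

Define $F:\mathbb C^N\to\mathcal F$ by $(F\xi)[q]=w_qB^{-1}D^{-q}\xi$. Then $\mathsf BF=\mathbf 1$ and $((SF-FD)\xi)[q]=-(\nabla w)_qB^{-1}D^{1-q}\xi$. The matrix $T\otimes\mathbf 1$ commutes with $\mathbf 1\otimes B^{-1}$, and $D$ is diagonal. Hence (17) gives

$$\|F\xi\|_T\le\frac{\Gamma f\|\xi\|}{\sqrt{sK}},\qquad\|(SF-FD)\xi\|_T\le\frac{\Gamma f\|\xi\|}{K\sqrt{sK}}. \tag{20}$$

Inserting $b=F\xi$ into (19) yields $1/\epsilon\le\Gamma R$, and so $\rho\ge1/(KR)$.

The bounds (18) are trivial for $h\ge\pi$, so let $h<\pi$. The diagonal matrices $u=\cos\frac h2\,(D-z)$ and $v=\sin\frac h2\,(D+z)$ have entries with

$$|u_j|\pm|v_j|=2\sin\frac{t_j\pm h}2.$$

Call $j$ *inner* if $t_j\le h-\rho$ and *outer* if $t_j\ge h+\rho$. Concavity of the sine on $[0,\pi]$ gives $|u_j|+|v_j|\ge\sin h$ and $\sin(\rho/2)\ge\rho/\pi$. Therefore

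$$|v_j|^2-|u_j|^2\ge\frac{2\rho}\pi\sin h\ \ (j\text{ inner}),\qquad|u_j|^2-|v_j|^2\ge\frac{2\rho}\pi\sin h\ \ (j\text{ outer}). \tag{21}$$

For outer $j$ we also have $|v_j/u_j|\le1-\rho/\pi$, and thus $|v_j/u_j|^m\le1/R$.

The matrix $H^T$ is the Hankel matrix of $B^TD^\ell A^T+\eta[\ell]^T$. Every statement about $(\mathsf B,P,F)$ therefore has a counterpart for $(\mathsf A^T,P',F')$, where $F'$ is defined using $A^T$.

For $a$ and $b$ in the two ellipsoids, $\|a\|_T$ and $\|b\|_T$ are at most $\sqrt f$. Thus $|a^TEb|\le\|a\|\,\|b\|_T\le1$, that is,

$$\|P'^TEP\|\le1. \tag{22}$$

*Upper bound.* Take a chain of cost at most one, and put $\xi_k=\mathsf Bb_k$. By (6), $u\xi_k-v\xi_{k+1}=\mathsf Br_k$. By (7) and (19),

$$\sum_k\|\mathsf Br_k\|^2\le\frac{2\epsilon\sin h}K,\qquad\|\xi_m\|\le R\sqrt\epsilon.$$

For outer $j$, solving the recursion gives

$$(\xi_0)_j=\sum_{k\in[m]}\frac1{u_j}\Big(\frac{v_j}{u_j}\Big)^k(\mathsf Br_k)_j+\Big(\frac{v_j}{u_j}\Big)^m(\xi_m)_j.$$

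Let $\Pi$ project onto the outer coordinates. The Cauchy–Schwarz inequality and (21) yield

$$\|\Pi\xi_0\|\le\sqrt{\frac{\pi\epsilon}{K\rho}}+\sqrt\epsilon\le\frac1{\sqrt8}+\frac14<1.$$

Hence $\|\Pi\mathsf BP\|\le1$, and likewise $\|P'^T\mathsf A\Pi\|\le1$. By (22), $P'^THP$ is within distance $2$ of $P'^T\mathsf A(\mathbf 1-\Pi)\mathsf BP$. The rank of the latter is at most the number of indices that are not outer. This proves the upper bound.

*Lower bound.* Let $\xi$ be a unit vector supported on the inner coordinates. On these coordinates put $\xi_k=(u/v)^k\xi$, and let $b_k=F\xi_k$. Then $\|\xi_k\|\le1$ and $u\xi_k=v\xi_{k+1}$. It follows that $\mathsf Br_k=0$ and

$$r_k=(SF-FD)\big(\cos\tfrac h2\,\xi_k-\sin\tfrac h2\,\xi_{k+1}\big)=z\sin h\,(SF-FD)\,v^{-1}\xi_k.$$

In particular $\|Hr_k\|=\|Er_k\|\le\|r_k\|_T$. By (21), $\sum_k\|v^{-1}\xi_k\|^2\le\pi/(2\rho\sin h)$. Using (20), the cost of this chain is at most

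$$2\Gamma^2\epsilon+\frac{\pi\Gamma^2\epsilon}{K\rho}\le\frac14.$$

So $2F\xi$ lies in the ellipsoid. Let $\iota$ be the inclusion of the inner coordinates into $\mathbb C^N$. We have shown that $2F\iota=PX$ for a contraction $X$, and likewise $2F'\iota=P'X'$. Consequently

$$X'^T(P'^T\mathsf A\mathsf BP)X=4\cdot\mathbf 1.$$

The matrix $P'^T\mathsf A\mathsf BP$ thus has at least one singular value of size $4$ or more for each inner index. By (22), the corresponding singular values of $P'^THP$ are at least $3$. ∎

### C. Guarantees for the spectrum

**Lemma 3 (Locating the frequencies).** *Under the hypotheses of Lemma 2, $\mathrm{Locate}(f,T)$ returns $\hat\Omega$ with*
$$\operatorname{md}(\hat\Omega,\Omega)\le24\rho=\frac{192\pi\Gamma^2f}{sK^2}.$$

*Proof.* Let $\nu(I)$ be the number of true frequencies in $I$. At any level with $\Delta\ge\rho$, (18) gives

$$\nu(I)\le n(I^{+\Delta})\le\nu(I^{+2\Delta})$$

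for every arc $I$ made of cells. By induction over the levels, every cell containing a frequency is active. At most $5N$ cells are active, and rounding the frequencies to cell centres gives a solution.

We claim that every solution at such a level is within $3\Delta$ of $\Omega$. Take any subset of the frequencies and the union of their closed $3\Delta$-neighbourhoods. If this union is the whole circle, it contains all $N$ points of the solution. Otherwise it consists of disjoint arcs $[a-3\Delta,b+3\Delta]$, where $a,b$ are frequencies.

For each such arc, let $I$ be the run from the cell of $a$ to the cell of $b$. The arc contains $I^{+2\Delta}$, and hence at least $n(I^{+\Delta})\ge\nu([a,b])$ points of the solution. Hall's marriage theorem now proves the claim.

Consecutive solutions are therefore within $3\Delta+6\Delta$ of each other. Since $\rho\ge1/(KR)$, the procedure does not stop while $\Delta\ge\rho$. Let $\Delta_*\in[\rho,2\rho)$ be the last such level. The solutions accepted afterwards move by at most $9(\Delta_*/2+\Delta_*/4+\cdots)=9\Delta_*$ in total. The final error is at most $12\Delta_*<24\rho$. ∎

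Taking $T=f^2\mathbf 1$ proves the first claim of Theorem 3.

We now prove (10) on the event (14). Condition (9) gives $f_1\le csL$ with $c$ as small as we wish. By Lemma 3, Step 1 of Algorithm 1 has error at most $1/L$. Hence

$$d(\theta)\le\hat d(\theta)+1/L,\qquad\hat d(\theta)\le|\theta-\omega_j|_{\mathbb T}+1/L\quad\text{for every }j.$$

The first inequality and (14) give $\|\hat\eta\|\le\mu$ when $C_0$ is large enough, so (15) applies. The second gives

$$\mu(\theta)^2\le f_2^2\big(3+5L^2|e^{i(\theta-\omega_j)}-1|^2\big).$$

By (8) and Parseval's identity, every scalar sequence $a$ supported on $[K]$ then satisfies

$$\big\|(a_qe^{-iq\omega_j})_q\big\|_{T_\mu}^2\le f_2^2\big(3\|a\|^2+5L^2\|\nabla a\|^2\big).$$

Take $a=w$ and $a=\nabla w$, and use (16). This shows that $(f_2,T_\mu)$ is admissible with a universal $\Gamma$. Lemma 3 is deterministic, so it applies although $\mu$ depends on the data. As $f_2\le f_1$, it yields (10).

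### D. Guarantees for the propagator

We use an elementary form of Wedin's bound. Let $M$ have rank $N$ and smallest nonzero singular value $\varsigma>\|\mathcal E\|$. Let $\Pi$ project onto the range of $M^\dagger$, and let $U\Sigma V^\dagger$ be the rank-$N$ truncation of $M+\mathcal E$. Then $(\mathbf 1-\Pi)V=(\mathbf 1-\Pi)\mathcal E^\dagger U\Sigma^{-1}$, so

$$\|(\mathbf 1-\Pi)V\|\le\frac{\|\mathcal E\|}{\varsigma-\|\mathcal E\|}. \tag{23}$$

Let $\mathsf A,\mathsf B$ now have $K'$ blocks. The matrix in Step 3 has signal part $\mathsf AD^{K'+1}\mathsf B$, for which $\varsigma\ge sK'$. On the event (14), its noise part has norm at most $f_1\le sK'/3$. By (23), $\|(\mathbf 1-\Pi)V\|\le1/2$. Hence

$$s_{\min}(AD^k\mathsf BV)\ge\tfrac{\sqrt3}2\,s\sqrt{K'},\qquad k=0,1.$$

Step 4 computes

$$Y_k=AD^k\mathsf BV+Z_k=W^kA\mathsf BV+Z_k,\qquad Z_k=\sum_q\eta[q+k]V[q].$$

The isometry $V$ is independent of $\eta[0],\dots,\eta[K']$. Conditionally on $V$, both bounds in (13) therefore hold for $Z_0$ and $Z_1$ with $t=\ln(8/\delta)$, except with probability $\delta/2$.

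By (9), $\|Z_k\|\le s\sqrt{K'}/3$. So both $Y_k$ are invertible, with $\|Y_k^{-1}\|\le2/(s\sqrt{K'})$. Finally,

$$\hat W-W=(Z_1-WZ_0)Y_0^{-1}$$

and $\|W\|\ge1$, which gives (11). This completes the proof of Theorem 2. ∎

## VI. Discussion

The gap between (2) and the Cramér–Rao bound of [1] has two sources. The slower decay in $L$ belongs to genESPRIT, which averages similar matrices with different eigenbases and so shifts eigenvalues at second order in the noise. The factor $\sqrt N$ belongs to the problem: a small splitting of a degenerate frequency can hide in an unknown direction. A bound that treats $A$ and $B$ as known cannot detect this effect.

The exponents between $-1.40$ and $-1.31$ measured in [1] are consistent with a crossover between the two terms of (12). Theorem 4(a) also confirms, up to a logarithm, the conjecture of [1] that passing to the matching distance need not cost a factor $N$.

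Our rates are worst-case over spectra, and spectra with small clusters may permit a smaller factor than $\sqrt N$. We have not optimised constants, and the threshold in (3) is located only up to a constant factor. Algorithm 1 needs an upper bound on $\sigma$ and is much slower than Algorithm 2. We have not tested either numerically. A fast optimal method for non-unitary data remains open, as does the case of complex frequencies.

## VII. Conclusions

We have determined the minimax rates of generator estimation for arbitrary real spectra and arbitrary invertible $A,B$, together with the signal-to-noise threshold for estimating the spectrum. Above this threshold, matrix data allow the single-tone rate $L^{-3/2}$ without any separation, at the unavoidable price of a factor $\sqrt N$. The rate is attained in polynomial time. For unitary data it is attained, up to a logarithm, at the cost of genESPRIT.

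## Appendix

Both proofs use the Bhatia–Davis theorem [16]: the eigenvalues of two unitary matrices $Q,Q'$ can be matched within distance $\|Q-Q'\|$.

### A. Proof of Theorem 3 for Algorithm 2

Put $\epsilon=f/L$. The norm

$$\|X\|_S=\|X\|+K\|SXS^\dagger-X\|$$

is submultiplicative, and $\|\mathbf 1\|_S=1$. For a time-series $e$, let $\tilde H(e)$ have blocks $\frac2Kg_pg_q\,e[p+q]$ for $p,q\in[K]$. Since $g_0=g_K=0$, the matrix $S^\dagger\tilde H(e)-\tilde H(e)S$ has blocks

$$\tfrac2K\big((g_{p+1}-g_p)g_q-g_p(g_{q+1}-g_q)\big)\,e[p+q+1].$$

As $|g_{p+1}-g_p|\le\pi/K$, we get $\|\tilde H(e)-S\tilde H(e)S\|\le4\pi\|\mathcal H_K(e)\|/K^2$. For any two time-series it follows that

$$\|\tilde H(e)\tilde H(e')^\dagger\|_S\le C\,\|\mathcal H_K(e)\|\,\|\mathcal H_K(e')\|/K^2. \tag{24}$$

Because $\sum_pg_p^2=K/2$, the blocks $U_0[p]=\sqrt{2/K}\,g_pAD^p$ form an isometry. Moreover, $\tilde H(x)\tilde H(x)^\dagger$ equals the projector $\Pi_0=U_0U_0^\dagger$. Put $M=\tilde H(y)\tilde H(y)^\dagger$. By (24) and $\|\mathcal H_K(x)\|\le L$,

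$$\|\Pi_0\|_S\le C,\qquad\|M-\Pi_0\|_S\le C\epsilon.$$

For small $\epsilon$, the projector $\Pi=UU^\dagger$ is the Riesz projector of $M$ for the circle $|\zeta-1|=1/2$. On this circle,

$$(\zeta-\Pi_0)^{-1}=\frac{\Pi_0}{\zeta-1}+\frac{\mathbf 1-\Pi_0}\zeta$$

is bounded in $\|\cdot\|_S$. A Neumann series in this norm gives $\|\Pi-\Pi_0\|_S\le C\epsilon$.

The direct rotation [17, Ch. I, §§4.6, 6.8]

$$Q=\big(\mathbf 1+(\Pi-\Pi_0)(2\Pi_0-\mathbf 1)\big)\big(\mathbf 1-(\Pi-\Pi_0)^2\big)^{-1/2}$$

is unitary and satisfies $Q\Pi_0Q^\dagger=\Pi$. Its power series gives $\|Q-\mathbf 1\|_S\le C\epsilon$, and hence $\|Q^\dagger S^\dagger Q-S^\dagger\|\le C\epsilon/K$.

Now $U=QU_0O$ for some unitary $O$, and

$$U_0^\dagger S^\dagger U_0=\frac2K\sum_pg_pg_{p+1}\,D=\cos(\pi/K)\,D.$$

So $U^\dagger S^\dagger U/\cos(\pi/K)$ is within $C\epsilon/K$ of the unitary $O^\dagger DO$. Its polar factor is a nearest unitary matrix, and is therefore within twice that distance of $O^\dagger DO$. The Bhatia–Davis theorem completes the proof. ∎

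### B. Proof of Theorem 4

Replacing $y$ by $A^\dagger yB^\dagger$, we may assume $A=B=\mathbf 1$. Put $M=L-K$, write $\langle\cdot\rangle$ for the average over $p\in[M]$, and define

$$Z_p=\frac1K\sum_{q\in[K]}\eta[p+q]D^{-p-q},\qquad0\le p\le M.$$

(a) Take the constant in (5) large enough. The matrix Bernstein inequality [20, Theorem 1.6.2] and a union bound then show that, with probability at least $1-\delta$,

$$\|\mathcal H_K(\eta)\|\le\epsilon L,\qquad\max_p\|Z_p\|\le\epsilon,$$

together with the analogous bounds for the transpose of $\mathcal H_K(\eta)$.

Let $U\Sigma V^\dagger$ be the rank-$N$ truncation of $\mathcal H_K(y)$, and put $V_0[q]=K^{-1/2}D^{-q}$. By (23), $V_\perp=(\mathbf 1-V_0V_0^\dagger)V$ has norm at most $C\epsilon$. Similarly to [1, Lemma 3] and [5, Lemma 2.3], we write

$$U\Sigma(V_0^\dagger V)^{-1}=\mathcal H_K(y)V_0+\mathcal H_K(\eta)V_\perp(V_0^\dagger V)^{-1}.$$

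The last term has $N$ columns and norm at most $CL\epsilon^2$. Block $p$ of the right-hand side is therefore $\sqrt K(\mathbf 1+X_p)D^p$, where

$$\max_p\|X_p-Z_p\|\le C\sqrt L\,\epsilon^2,\qquad\sum_p\|X_p-Z_p\|^2\le CNL\epsilon^4. \tag{25}$$

The hypothesis gives $\|X_p\|\le1/4$, so every $U[p]$ is invertible. By transposition, so is every $V[q]$. Thus

$$\mathcal A=\big\langle U[p+1]U[p]^{-1}\big\rangle=\big\langle(\mathbf 1+X_{p+1})D(\mathbf 1+X_p)^{-1}\big\rangle.$$

Conjugation by $\mathbf 1+\langle X\rangle$ replaces $X_p$ with $\tilde X_p=(\mathbf 1+\langle X\rangle)^{-1}(X_p-\langle X\rangle)$, which has average zero. Hence $\mathcal A$ is similar to $D+\Xi$, where

$$\Xi=\frac{(\tilde X_M-\tilde X_0)D}M+\big\langle(D\tilde X_p-\tilde X_{p+1}D)\,\tilde X_p(\mathbf 1+\tilde X_p)^{-1}\big\rangle. \tag{26}$$

By (25) and $N\epsilon^2\le c$, we obtain $\|\Xi\|\le C(\epsilon/L+\epsilon^2)$.

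To pass to the matching distance we adapt an argument of Kahan [18]. The matrix $\Phi=D+\Xi$ satisfies $\|\Phi^\dagger-\Phi^{-1}\|\le3\|\Xi\|$. In a Schur basis, both $\Phi$ and $\Phi^{-1}$ are upper triangular. The strictly lower part of $\Phi^\dagger-\Phi^{-1}$ is then the adjoint of the strictly upper part of $\Phi$.

Triangular truncation increases the operator norm by a factor of at most $C\ln(2N)$ [19]. Also, the eigenvalues of $\Phi$ lie within $\|\Xi\|$ of the unit circle. So $D$ is within $C\ln(2N)\|\Xi\|$ of a unitary matrix with eigenphases $\hat\omega_j$. The Bhatia–Davis theorem gives (12).

(b) Both noise laws satisfy (4) with $\sigma=\tau$. Fix $N$ and $\tau$, and let $L\to\infty$. By (13) and Lemma 1, with probability tending to one, the estimates of part (a) hold with $\epsilon=L^{-1/2}\ln L$, and $\max_p\|Z_{p+1}-Z_p\|\in\tilde{\mathcal O}(1/L)$.

Put $\tilde Z_p=Z_p-\langle Z\rangle$. By (25), $\max_p\|\tilde X_p\|\in\tilde{\mathcal O}(L^{-1/2})$, and the root mean square of $\|\tilde X_p-\tilde Z_p\|$ is $\tilde{\mathcal O}(1/L)$. Thus (26) becomes

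$$\Xi=\big\langle(D\tilde Z_p-\tilde Z_pD)\tilde Z_p\big\rangle+\tilde{\mathcal O}(L^{-3/2}).$$

The eigenvalue $1$ of $D$ is simple, and all others equal $-1$. Hence exactly one eigenvalue of $\mathcal A$ is close to $1$, and it equals $1+\Xi_{00}+\mathcal O(\|\Xi\|^2)$. Its argument is

$$\hat\omega_0=2\operatorname{Im}\big\langle(\tilde Z_p)_{01}(\tilde Z_p)_{10}\big\rangle+\tilde{\mathcal O}(L^{-3/2}).$$

The sequences $(Z_p)_{01}$ and $(Z_p)_{10}$ are independent moving averages of i.i.d. variables. Let $\beta,\beta'$ be independent standard complex Brownian motions. Let $\alpha(t)$ be $\beta(t+1)-\beta(t)$ minus its mean over $[0,1]$. By Donsker's theorem, $K\hat\omega_0/\tau^2$ converges in distribution to

$$2\operatorname{Im}\int_0^1\alpha(t)\big(\beta'(t+1)-\beta'(t)\big)\,dt.$$

Given $\beta$, the integral is the Wiener integral of $\alpha*1_{[0,1]}$ against $\beta'$. This function is almost surely nonzero, so the integral is conditionally a nondegenerate circular Gaussian. The limit law therefore has no atom at zero, and it does not depend on $N$ or $\tau$. Since $\operatorname{md}(\hat\Omega,\Omega)\ge|\hat\omega_0|$, the claim follows. ∎
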